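\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Unconditionally stable multirate methods of arbitrary order\\
with one compound step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

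\begin{abstract}
This work constructs multirate schemes of every order that are unconditionally
stable for all dissipative systems and all step size ratios $M$. A macro-step
consists of one Radau IIA step for the full system and two sweeps of decoupled
micro-steps for a linear fast operator. One additional vector is stored. When the
fast variables enter linearly, the error constant is independent of the stiffness,
of the coupling strength and of $M$, and the macro-step has to resolve only slow
quantities. Three barriers explain this structure. An algebraically stable
multirate GARK scheme of order three must couple every micro-step implicitly to a
slow stage. Even for linear problems, a contractive scheme of order three without
the additional vector needs unboundedly many coupled stages as $M$ grows. Finally,
a partitioned scheme that is stable whenever the system and its two subsystems are
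stable has the same stability function for the fast and for the slow components.
\end{abstract}

\section{Introduction}\label{sec:intro}

Multirate methods solve initial value problems
\begin{equation}\label{ode}
y'=f(t,y)=f^{\{\f\}}(t,y)+f^{\{\s\}}(t,y),\qquad y(0)=y_0\in\R^d,
\end{equation}
with a macro-step $H$ for the slow part and micro-steps $h=H/M$ for the fast part.
Component partitioning is the case where the two parts are complementary groups of
components of $f$. We consider stiff problems where $f$ is continuous and
\emph{dissipative} for some inner product,
\begin{equation}\label{diss}
\ip{f(t,y)-f(t,\tilde y)}{y-\tilde y}\le 0 .
\end{equation}
A matrix $J$ is dissipative if $\ip{Jy}{y}\le0$ for all $y$.

G\"unther and Sandu~\cite{GS} formulated multirate methods as generalized additive
Runge-Kutta (GARK) schemes~\cite{SG}. Each stage $j$ has a type
$\ell(j)\in\{\f,\s\}$, and for autonomous problems a macro-step reads
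\begin{equation}\label{gark}
Y_i=y_n+\sum_{j}\A_{ij}K_j,\qquad K_j=Hf^{\{\ell(j)\}}(Y_j),\qquad
y_{n+1}=y_n+\sum_j\bb_jK_j .
\end{equation}
They pursue three properties: high order, unconditional stability, and efficiency.
The last one requires that most micro-steps be solved separately from the slow
stages. For additive partitioning they obtain all three properties at order two.
They also derive the conditions for order three, and observe a conflict between
internal consistency and one of their sufficient conditions for stability.

The stability problem goes back to Gear~\cite{Gear,GW}. Multirate backward Euler
schemes are stable for problems that are dissipative in the maximum
norm~\cite{SaSk}. Most other results concern scalar or $2\times2$ test
problems~\cite{HS,Kv}. Roberts et al.~\cite{RLSWS} prove that fully decoupled
schemes are at best conditionally stable for the $2\times2$ problem. The usual
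remedy is the \emph{compound-fast} approach, which combines an implicit macro-step
for the full system with decoupled micro-steps~\cite{RLSWS,RSS,SHV}. Such schemes
are available up to order four, without a guarantee of stability under
\eqref{diss}. The multi-adaptive Galerkin methods of Logg~\cite{Logg} have this
guarantee at every order, but all micro-steps of a macro-step form one implicit
system. A recent approach to high order on locally refined meshes keeps a single
step size and moves the locality into a preconditioner~\cite{HKS}. To our knowledge
it has remained open whether high order, unconditional stability and efficiency can
be combined, even for linear dissipative systems.

This study shows that they can. For every $p$ and $M$ we construct a compound-fast
scheme that advances $y_n$ and one additional vector $m_n$. Any two of its solutions
satisfy
\[
\norm{\Delta y_{n+1}}^2+\norm{\Delta m_{n+1}}^2\le\norm{\Delta y_n}^2+\norm{\Delta m_n}^2
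\]
for every $f$ with \eqref{diss} and every $H>0$, and the scheme converges with order
$p$ uniformly in the stiffness. The micro-steps use a linear model of the fast
dynamics. If the fast variables enter $f$ linearly, then the derivatives of the
fast solution appear in the error bound only with the factor $h^p$. The dependence
on the slow variables may be nonlinear and stiff.

Section~\ref{sec:scheme} defines the schemes and proves their stability and
convergence. Section~\ref{sec:gark} shows that one-step GARK schemes cannot achieve
the same, which explains the linear fast model and the additional vector.
Section~\ref{sec:gear} shows that dissipativity cannot be replaced by conditions on
eigenvalues. Section~\ref{sec:concl} contains the conclusions.

We use two forms of von Neumann's inequality. If $Z$ is dissipative and $\varphi$ is
analytic on $\re z\le0$, then $\norm{\varphi(Z)}\le\sup_{\re z\le0}|\varphi(z)|$. If
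$\norm W\le1$ and $\Phi$ is a matrix of polynomials, then the block operator
$\Phi(W)$ has norm at most $\max_{|\omega|=1}\norm{\Phi(\omega)}$. Both follow from
the unitary dilation theorem~\cite[Chapter~I]{SNF}.

\section{Compound-fast schemes with memory}\label{sec:scheme}

\subsection{Formulation of the schemes}

Fix $p\ge1$ and let $k=p+1$. The slow base method is the $k$-stage Radau IIA method
$(A,b,c)$. It has $c_k=1$, $a_{kj}=b_j>0$, and its quadrature is exact for degree
$2k-2$. The fast base method is any A-stable Runge-Kutta method of order at least
$p$, with stability function $r$. Throughout this section $C$ denotes constants that
depend only on $p$ and $r$.

Let $J$ be a matrix that is dissipative for the inner product of \eqref{diss}. It
models the fast dynamics; if $f^{\{\f\}}$ is linear one takes $Jy=f^{\{\f\}}(y)$.
A micro-step is a multiplication by
\[
W=r(hJ),\qquad\norm W\le1 .
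\]
The coupling coefficients are built from the two functions
\[
\psi(\tau)=\frac{\tau^{k-1}(1-\tau)^k}{(k-1)!}\quad(0\le\tau\le1),\qquad
q(z)=\vartheta\,(1-z)^k .
\]
We extend $\psi$ by zero. The constant $\vartheta>0$ depends only on $p$ and is fixed
in Lemma~\ref{lem:coef}. Let $Q(\omega)$ be the Taylor polynomial of degree $2p$ of
$q(M\log\omega)$ at $\omega=1$, and define the real polynomials
\begin{equation}\label{filters}
\begin{aligned}
\Psi(\omega)&=\frac1M\sum_{0\le j\le M-2p}\psi(j/M)\,\omega^j,&
F(\omega)&=Q(\omega)\,\Psi(\omega),\\
G(\omega)&=Q(\omega)\,\omega^M\Psi(1/\omega),&
F^\sharp(\omega)&=\omega^MF(1/\omega).
\end{aligned}
\end{equation}
Empty sums are zero. The degrees of $F$ and $F^\sharp$ are at most $M$, and the
degree of $G$ is at most $M+2p$.

\begin{definition}[Compound-fast scheme with memory]\label{def:scheme}
One macro-step maps $(y_n,m_n)$ to $(y_{n+1},m_{n+1})$ by
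\begin{subequations}\label{scheme}
\begin{align}
\beta&=G(W)\,m_n,\label{s-beta}\\
Y_i&=y_n+\sum_{j=1}^ka_{ij}K_j-\frac{a_{ik}}{b_k}\,\beta,\qquad
y_{n+1}=Y_k+\beta,\label{s-rk}\\
K_i&=Hf(t_n+c_iH,Y_i),\qquad i=1,\dots,k,\label{s-K}\\
\alpha&=(-1)^k\bigl(y_n-U(0)\bigr),\label{s-alpha}\\
m_{n+1}&=W^Mm_n+F^\sharp(W)\bigl(\alpha-F(W)\,m_n\bigr).\label{s-m}
\end{align}
\end{subequations}
Here $U$ is the polynomial of degree less than $k$ with $U(c_i)=Y_i$.
\end{definition}

Up to sign, $\alpha$ and $\beta$ are the jumps between the polynomial $U$ and the
solution values at the two ends of the step. For a linear problem the compound step
\eqref{s-rk}--\eqref{s-K} is exact if it is given the right jump $\beta$, however
poorly $H$ resolves the solution. The step gains the energy $\norm\beta^2$ and loses
the energy $\norm\alpha^2$. The micro-steps predict $\beta$ from the jumps $\alpha$
of \emph{earlier} macro-steps, and they return no more energy than they have
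received.

Three ingredients are classical. Radau IIA is a discontinuous Galerkin method that
dissipates energy through its jumps~\cite{LR}. Wave digital filters decouple passive
subsystems by delaying a wave variable~\cite{Fe}. The update \eqref{s-m} has the
form of an observer~\cite{Lu}; here it compensates the delay to high order.

\begin{example}[The scheme with $p=1$]
We have $\psi(\tau)=\tau(1-\tau)^2$ and
$Q(\omega)=\vartheta\,[1-2M(\omega-1)+(M^2+M)(\omega-1)^2]$. The compound step is
\[
Y_1=y_n+\tfrac5{12}K_1-\tfrac1{12}K_2+\tfrac13\beta,\qquad
Y_2=y_n+\tfrac34K_1+\tfrac14K_2-\beta,\qquad
\alpha=y_n-\tfrac32Y_1+\tfrac12Y_2 .
\]
\end{example}

As $M\to\infty$ the polynomials $F$ and $G$ approximate the functions
\[
F_\infty(z)=q(z)\int_0^1\psi(\tau)e^{\tau z}\,d\tau,\qquad
G_\infty(z)=q(z)\int_0^1\psi(1-\tau)e^{\tau z}\,d\tau .
\]

\begin{lemma}[Coupling coefficients]\label{lem:coef}
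\textup{(i)} One can fix $\vartheta>0$, depending only on $p$, such that for all $M$
the coefficient sequences of $F$ and $G$ have $\ell^1$ norm at most one.

\textup{(ii)} For $\re z\le0$ and $\omega=r(z/M)$,
\begin{equation}\label{approx}
|\omega^M-e^z|+|F(\omega)-F_\infty(z)|+|G(\omega)-G_\infty(z)|\le CM^{-p}\,|q(z)| .
\end{equation}
\end{lemma}

\begin{proof}
(i) The function $\psi$ is a piecewise polynomial in $C^{k-2}(\R)$. For $i\le k$ its
$i$th differences on the grid $j/M$ are $O(M^{-i})$, except that a bounded number of
the $k$th differences are $O(M^{1-k})$. The terms with $j>M-2p$, which are omitted
from $\Psi$, have total size $O(M^{-k-1})$. Hence the coefficients of
$(\omega-1)^i\Psi(\omega)$ have $\ell^1$ norm $O(M^{-\min(i,k)})$ for $i\le2p$. The
same holds with $\omega^M\Psi(1/\omega)$ in place of $\Psi$. The coefficient of
$(\omega-1)^i$ in $Q$ is $O(\vartheta M^{\min(i,k)})$. The two $\ell^1$ norms are
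therefore $O(\vartheta)$, with constants that depend only on $p$.

(ii) We have $|r(x)-e^x|\le C|x|^k$ for $\re x\le0$, and thus
$|\omega^j-e^{jz/M}|\le CM^{-p}|z|^k$ for $j\le M+2p$. This bounds the first term. By
(i) it also allows us to take $\omega=e^{z/M}$ in the other two.

Let $\hat\psi(z)=\int\psi(\tau)e^{\tau z}d\tau$. Integration by parts gives
$|\hat\psi(z)|\le C|1-z|^{-k}$. So $F_\infty$ is bounded, which settles the case
$|z|\ge M/2$. Let $|z|\le M/2$. The Poisson summation formula reads
\[
\frac1M\sum_{j\in\mathbb Z}\psi(j/M)\,e^{jz/M}=\sum_{l\in\mathbb Z}\hat\psi(z+2\pi ilM).
\]
Since $k\ge2$ it yields $|\Psi(\omega)-\hat\psi(z)|\le CM^{-k}$, and in particular
$|\Psi(\omega)|\le C|1-z|^{-k}$. The Taylor remainder satisfies
$|Q(\omega)-q(z)|\le CM^k|z/M|^{2p+1}=CM^{-p}|z|^{p+k}$. Therefore
\[
|F(\omega)-F_\infty(z)|\le|Q(\omega)-q(z)|\,|\Psi(\omega)|+|q(z)|\,|\Psi(\omega)-\hat\psi(z)|
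\le CM^{-p}|q(z)| .
\]
The argument for $G$ is the same, with $\psi(1-\tau)$ in place of $\psi(\tau)$.
\end{proof}

\subsection{Computational considerations}

A first sweep of $M+2p$ micro-steps computes the vectors $W^jm_n$ in succession and
accumulates $\beta$, $F(W)m_n$ and $W^Mm_n$. The compound step is then an ordinary
Radau IIA step in which the known vector $\beta/b_k$ is subtracted from the last
stage derivative. A second sweep of $M$ micro-steps applies $F^\sharp(W)$. The sweeps
involve only $J$. With component partitioning $J$ vanishes on the slow components,
and there the sweeps reduce to multiplications by known scalars.

The work with the full system is thus one single-rate step of size $H$, whatever the
value of $M$. Since $y_{n+1}=y_n+\sum_jb_jK_j$, the scheme preserves all linear
invariants. It also preserves equilibria, with $m_n=0$.

\subsection{Nonlinear stability}

Let $\mathcal P$ be the space of polynomials of degree less than $k$.

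\begin{lemma}[The compound step]\label{lem:compound}
\textup{(i)} For given $y_n$, $\beta$ and $K_j$, the linear relations \eqref{s-rk} are
equivalent to $y_{n+1}=U(1)+\beta$ together with
\begin{equation}\label{weak}
\phi(1)\,y_{n+1}-\phi(0)\,y_n-\int_0^1\phi'\,U\,d\tau=\sum_jb_j\phi(c_j)K_j
\qquad\text{for all }\phi\in\mathcal P .
\end{equation}
They imply, with $\alpha$ from \eqref{s-alpha},
\begin{equation}\label{energy}
\norm{y_{n+1}}^2+\norm\alpha^2=\norm{y_n}^2+\norm\beta^2+2\sum_jb_j\ip{K_j}{Y_j}.
\end{equation}

\textup{(ii)} The equations \eqref{s-rk}--\eqref{s-K} have a unique solution. If
$\hat Y_i,\hat K_i,\hat\beta$ satisfy \eqref{s-rk} with the same $y_n$, and
$Hf(t_n+c_iH,\hat Y_i+d_i)=\hat K_i+d_i'$, then
\[
\max_i\norm{Y_i-\hat Y_i}\le C\bigl(\norm{\beta-\hat\beta}+\max_i\norm{d_i}+\max_i\norm{d_i'}\bigr).
\]
\end{lemma}

\begin{proof}
(i) Put $\tilde K_j=K_j$ for $j<k$ and $\tilde K_k=K_k-\beta/b_k$. Let $w$ be the
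polynomial of degree at most $k$ with $w(0)=y_n$ and $w'(c_j)=\tilde K_j$. Then
\eqref{s-rk} says that $w(c_i)=Y_i$. The exactness of the quadrature gives
\[
\sum_jb_j\phi(c_j)\tilde K_j=\int_0^1\phi\,w'\,d\tau
=\phi(1)Y_k-\phi(0)y_n-\int_0^1\phi'\,w\,d\tau
\]
and $\int\phi'w=\int\phi'U$. This is \eqref{weak}. Conversely, \eqref{weak} determines
$y_{n+1}$ and the moments of $U$ up to degree $k-2$. Together with $U(1)$ they
determine $U$, which proves the equivalence. Testing \eqref{weak} with the components
of $U$ gives
\[
2\ip{U(1)}{y_{n+1}}-\norm{U(1)}^2-2\ip{U(0)}{y_n}+\norm{U(0)}^2=2\sum_jb_j\ip{K_j}{Y_j},
\]
and \eqref{energy} follows by completing the squares.

(ii) For Radau IIA there is a positive diagonal matrix $D$ such that
$DA^{-1}+A^{-T}D$ is positive definite~\cite[Section~IV.14]{HW}. After multiplication
by $DA^{-1}$ the stage equations are given by a continuous, strongly monotone map, so
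they are uniquely solvable. The differences $E_i=Y_i-\hat Y_i-d_i$ satisfy
\[
(A^{-1}E)_i=Hf(t_n+c_iH,Y_i)-Hf(t_n+c_iH,\hat Y_i+d_i)
+d_i'-(A^{-1}d)_i-\delta_{ik}(\beta-\hat\beta)/b_k .
\]
Take the inner product with $D_{ii}E_i$, sum over $i$, and use \eqref{diss}.
\end{proof}

\begin{theorem}[Unconditional nonlinear stability]\label{thm:stab}
Let $f$ and $J$ be dissipative. For all $p\ge1$, $M\ge1$ and $H>0$ the difference of
any two solutions of \eqref{scheme} satisfies
\[
\norm{\Delta y_{n+1}}^2+\norm{\Delta m_{n+1}}^2\le\norm{\Delta y_n}^2+\norm{\Delta m_n}^2 .
\]
\end{theorem}

\begin{proof}
The differences satisfy the linear relations \eqref{s-rk}. By \eqref{energy} and
\eqref{diss},
\begin{equation}\label{half1}
\norm{\Delta y_{n+1}}^2+\norm{\Delta\alpha}^2\le\norm{\Delta y_n}^2+\norm{\Delta\beta}^2 .
\end{equation}
Equations \eqref{s-beta} and \eqref{s-m} read
\[
\begin{bmatrix}m_{n+1}\\ \beta\end{bmatrix}=\Phi(W)\begin{bmatrix}m_n\\ \alpha\end{bmatrix},
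\qquad
\Phi(\omega)=\begin{bmatrix}\omega^M-F^\sharp F&F^\sharp\\ G&0\end{bmatrix}.
\]
For $|\omega|=1$ we have $F^\sharp=\omega^M\overline F$ and $|G|=|F|\le1$. For complex
numbers $m$ and $\alpha$ the Cauchy-Schwarz inequality gives
\[
\bigl|(1-|F|^2)\,m+\overline F\alpha\bigr|^2\le(1-|F|^2)\,|m|^2+|\alpha|^2
=|m|^2+|\alpha|^2-|Gm|^2 .
\]
Thus $\norm{\Phi(\omega)}\le1$ on the unit circle, and von Neumann's inequality yields
\begin{equation}\label{half2}
\norm{\Delta m_{n+1}}^2+\norm{\Delta\beta}^2\le\norm{\Delta m_n}^2+\norm{\Delta\alpha}^2 .
\end{equation}
Add \eqref{half1} and \eqref{half2}.
\end{proof}

\begin{remark}
The slow part $f^{\{\s\}}$ need not be dissipative, and no relation between $J$ and $f$
is used. The theorem remains valid if $H$, $M$ and $J$ change from step to step,
provided that both solutions use the same values.
\end{remark}

\subsection{Convergence}

Write the right-hand side as
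\begin{equation}\label{form}
f(t,y)=Ly+g(t,Py),\qquad P^2=P,\qquad LP=0 ,
\end{equation}
with constant matrices $L$ and $P$. The projection $P$ selects the variables that may
enter nonlinearly. Every $f$ has this form with $P=I$ and $L=0$, and linear problems
have it with $P=0$. Along the exact solution define
\[
\bar g(t)=g(t,Py(t)),\qquad
\sigma(t)=(I-HJ)^{-1}\bigl(y'(t)-Jy(t)\bigr),\qquad
m(t)=q(HJ)^{-1}H^ky^{(k)}(t).
\]
The function $\sigma$ is the slow tendency, filtered by a contraction. The function
$m$ is the quantity that the memory approximates.

\begin{theorem}[Multirate error bound]\label{thm:conv}
Let $f$ and $J$ be dissipative, let \eqref{form} hold, and let $y\in C^{p+2}$. For all
$H>0$ and $M\ge1$,
\begin{equation}\label{bound}
\begin{split}
\norm{y_n-y(t_n)}\le\norm{m_0-m(0)}+C\,t_n\max_{[0,t_n]}\Bigl(&h^p\norm{y^{(p+1)}}
+H^p\norm{Py^{(p+1)}}\\
&+H^{p+1}\norm{\bar g^{(p+1)}}+H^{p+1}\norm{\sigma^{(p+1)}}\Bigr).
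\end{split}
\end{equation}
The constant $C$ depends only on $p$ and on the fast base method.
\end{theorem}

\begin{proof}
Let $\varepsilon$ be $H$ times the maximum in \eqref{bound}, and write $O(\varepsilon)$
for vectors of norm at most $C\varepsilon$. By Theorem~\ref{thm:stab} it suffices to
show that one step from $(y(t),m(t))$ ends at $(y(t+H),m(t+H))+O(\varepsilon)$. Put
$u(\tau)=y(t+\tau H)$, $v=u^{(k)}$, $Z=HJ$ and $m=m(t)$. Let $\Pi$ be the
$L^2(0,1)$-orthogonal projection onto $\mathcal P$.

\emph{The exact jumps.} We claim that
\begin{equation}\label{peano}
\begin{aligned}
\hat\beta&:=u(1)-\Pi u(1)=\int_0^1\psi(1-\tau)\,v\,d\tau,\\
\hat\alpha&:=(-1)^k\bigl(u(0)-\Pi u(0)\bigr)=\int_0^1\psi(\tau)\,v\,d\tau .
\end{aligned}
\end{equation}
After $k$ integrations by parts the first integral equals $u(1)-\int\phi\,u$ with a
fixed $\phi\in\mathcal P$. It vanishes for $u\in\mathcal P$, so
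$\int\phi\,u=\int\phi\,\Pi u=\Pi u(1)$. The second formula follows by reflection.

\emph{The micro-steps.} We have $v(0)=q(Z)m$ and
\[
v(\tau)=e^{\tau Z}v(0)+\int_0^\tau e^{(\tau-\theta)Z}(I-Z)\,H^{k+1}\sigma^{(k)}(t+\theta H)\,d\theta .
\]
Since $q(Z)^{-1}(I-Z)$ is bounded, $m(t+H)=e^Zm+O(\varepsilon)$. One integration by
parts shows that $\int_\theta^1\chi(\tau)(I-Z)e^{(\tau-\theta)Z}d\tau$ has norm at most
$C$, for $\chi(\tau)=\psi(\tau)$ and for $\chi(\tau)=\psi(1-\tau)$. Hence \eqref{peano}
gives $\hat\alpha=F_\infty(Z)m+O(\varepsilon)$ and
$\hat\beta=G_\infty(Z)m+O(\varepsilon)$. Now apply \eqref{approx} and von Neumann's
inequality, and note that $M^{-p}\norm{q(Z)m}=Hh^p\norm{y^{(k)}(t)}\le\varepsilon$. We
obtain
\begin{equation}\label{fastcons}
W^Mm=m(t+H)+O(\varepsilon),\qquad F(W)m=\hat\alpha+O(\varepsilon),\qquad
\beta=\hat\beta+O(\varepsilon).
\end{equation}

\emph{The compound step.} Let $\hat Y_i=(\Pi u)(c_i)$ and $\hat K_i=(\Pi u')(c_i)$. For
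$\phi\in\mathcal P$,
\[
\sum_jb_j\phi(c_j)\hat K_j=\int_0^1\phi\,u'\,d\tau
=\phi(1)u(1)-\phi(0)u(0)-\int_0^1\phi'\,\Pi u\,d\tau .
\]
By Lemma~\ref{lem:compound}(i), the vectors $\hat Y_i,\hat K_i,\hat\beta$ satisfy
\eqref{s-rk} with the end value $u(1)$. Let $d_i=P(u-\Pi u)(c_i)$. Then
$P(\hat Y_i+d_i)=Pu(c_i)$ and $Ld_i=0$. With $\tilde g(\tau)=\bar g(t+\tau H)$ this gives
\[
Hf(t+c_iH,\hat Y_i+d_i)=HL\hat Y_i+H\tilde g(c_i)=\hat K_i+d_i',\qquad
d_i'=H(\tilde g-\Pi\tilde g)(c_i).
\]
By Taylor's theorem $d_i$ and $d_i'$ are $O(\varepsilon)$. Lemma~\ref{lem:compound}(ii)
and \eqref{fastcons} yield $Y_i=\hat Y_i+O(\varepsilon)$. Therefore
$Y_k+\beta=u(1)+O(\varepsilon)$ and $\alpha=\hat\alpha+O(\varepsilon)$.

\emph{The memory.} It follows that $\alpha-F(W)m=O(\varepsilon)$. Since
$\norm{F^\sharp(W)}\le1$, the update \eqref{s-m} equals $m(t+H)+O(\varepsilon)$.
\end{proof}

\subsubsection{General dissipative problems}
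Take $P=I$, so that $\bar g=y'$. We have
$H\norm{\sigma^{(k)}}\le H\norm{y^{(k+1)}}+\norm{y^{(k)}}$ and
$\norm{m(0)}\le CH^k\norm{y^{(k)}(0)}$. With $m_0=0$ the error is therefore at most
\[
C\,t_nH^p\max_{[0,t_n]}\bigl(\norm{y^{(p+1)}}+H\norm{y^{(p+2)}}\bigr).
\]
Thus the scheme is B-convergent of order $p$ for every dissipative $f$ and every
dissipative $J$. The next two cases show what a good choice of $J$ gains.

\subsubsection{Additive partitioning}
For linear problems, $k$ backward Euler solves provide a starting value that is both
accurate and uniformly bounded.

\begin{corollary}[Linear dissipative systems]\label{cor:lin}
Let $y'=Ly=Jy+By$, where $L$ and $J$ are dissipative, and start with
$m_0=\vartheta^{-1}\bigl((I-HL)^{-1}-I\bigr)^ky_0$. For all $H$, $M$ and $n$,
\begin{align*}
\norm{y_n}&\le(1+\vartheta^{-2})^{1/2}\norm{y_0},\\
\norm{y_n-y(t_n)}&\le C\,t_n\sup_{t\ge0}\Bigl(h^p\norm{y^{(p+1)}}
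+H^{p+1}\norm{(I-HJ)^{-1}By^{(p+1)}}\Bigr).
\end{align*}
\end{corollary}

\begin{proof}
Since $|z/(1-z)|\le1$ for $\re z\le0$, we have $\norm{m_0}\le\vartheta^{-1}\norm{y_0}$.
Theorem~\ref{thm:stab} gives the first bound. Next, $m_0=q(HL)^{-1}H^ky^{(k)}(0)$, and
the resolvent identity yields
\[
m_0-m(0)=\vartheta^{-1}H^{k+1}\sum_{j=1}^k(I-HJ)^{-(k+1-j)}B\,(I-HL)^{-j}y^{(k)}(0).
\]
The vector $(I-HL)^{-j}y^{(k)}(0)$ is the mean of $y^{(k)}(\tau H)$ with the probability
density $\tau^{j-1}e^{-\tau}/(j-1)!$ on $\tau>0$. Hence
$\norm{m_0-m(0)}\le CH^{k+1}\sup\norm{\sigma^{(k)}}$. Apply Theorem~\ref{thm:conv} with
$P=0$ and $g=0$.
\end{proof}

The macro-step has to resolve only the slow tendency $By(t)$. The solution itself may
oscillate many times within one macro-step.

\subsubsection{Component partitioning}
Consider a dissipative system with orthogonal groups of components,
\[
\begin{bmatrix}y^{\{\f\}}\\ y^{\{\s\}}\end{bmatrix}'
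=\begin{bmatrix}L^{\{\f,\f\}}\\ L^{\{\s,\f\}}\end{bmatrix}y^{\{\f\}}+g\bigl(t,y^{\{\s\}}\bigr).
\]
Let $P$ be the projection onto the slow components and $J=\diag(L^{\{\f,\f\}},0)$.
Varying only the fast components in \eqref{diss} shows that $J$ is dissipative. Moreover
$y'-Jy=Py'+(I-P)\bar g$. So every term of \eqref{bound} that carries a power of $H$ is
determined by the slow trajectory $y^{\{\s\}}(t)$ and by $g$ along it. No Lipschitz
constant appears, and the coupling need not be weak.

\section{Limitations of one-step multirate GARK schemes}\label{sec:gark}

We return to schemes \eqref{gark} with $s$ stages in total. Let $E_\f$ and $E_\s$ be the
coordinate projections of $\R^s$ onto the fast and the slow stages. We assume consistency,
$\bb^TE_\f\one=\bb^TE_\s\one=1$. The scheme is \emph{internally consistent} if
$\A E_\f\one=\A E_\s\one$.

Order and group the stages into \emph{blocks} so that $\A$ is block lower triangular. Each
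block is one system of equations. A block is \emph{coupled} if it contains stages of both
types. We measure the cost of the coupling by
\[
\nu=\text{the number of fast stages that belong to coupled blocks.}
\]
For example, a compound stage $Y=\dots+\gamma Hf(Y)$ is a coupled block with one stage of
each type. The number $\nu$ is independent of $M$ for the compound-fast schemes
of~\cite{RLSWS}, and for the schemes of~\cite{GS} that couple the slow stages to the first
micro-step only.

\subsection{Weight forms}

Let $\mathcal R\subset\R^s$ be a subspace that contains $\one$ and is invariant under $\A$,
$E_\f$ and $E_\s$. A \emph{weight form} is a positive semidefinite symmetric bilinear form
$[\cdot,\cdot]$ on such a subspace for which $E_\f\mathcal R$ and $E_\s\mathcal R$ are
orthogonal and
\begin{equation}\label{weightform}
[\one,x]=\bb^Tx,\qquad2\,[\A x,x]\ge(\bb^Tx)^2\qquad\text{for all }x\in\mathcal R .
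\end{equation}
\emph{Algebraic stability} for additive partitioning~\cite{GS,SG}, with nonnegative weights,
says that $\diag(\bb)$ is a weight form on $\R^s$. We call the scheme \emph{linearly
contractive} if every solution of \eqref{gark} satisfies $\norm{y_{n+1}}\le\norm{y_n}$
whenever $f^{\{\f\}}$ and $f^{\{\s\}}$ are linear and dissipative, in any dimension.

The next lemma is a version of the noncommutative bounded real lemma~\cite{BGM}; see~\cite{SW}
for single Runge-Kutta methods. We include the standard separation argument.

\begin{lemma}[Existence of a weight form]\label{lem:form}A linearly contractive scheme has a weight form.
\end{lemma}

\begin{proof}
Take the smallest admissible $\mathcal R$. Then $E_\ell\mathcal R$ is spanned by the vectors
$E_\ell\A E_{\ell_1}\cdots\A E_{\ell_j}\one$ with $j\ge0$. Consider any $N$, any row vector
$y\in\R^N$, and any matrix $K$ with $N$ columns in $\mathcal R$. Put $Y=\one y+\A K$. Let
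$K_\ell$ and $Y_\ell$ be the coordinate matrices of $E_\ell K$ and $E_\ell Y$ in a fixed basis
of $E_\ell\mathcal R$, and set
\[
\rho=\norm{y+\bb^TK}^2-\norm y^2,\qquad S_\ell=K_\ell Y_\ell^T+Y_\ell K_\ell^T .
\]
The triples $(\rho,S_\f,S_\s)$ form a convex cone, because concatenation of columns adds them.

Suppose that $S_\f$ and $S_\s$ are negative definite. Then the rows of $Y_\ell$ are independent,
and the linear map $Z_0$ that sends them to the rows of $K_\ell$ is dissipative on their span.
If $P_0$ is the orthogonal projection onto this span, then $Z_0P_0-((I-P_0)Z_0P_0)^T$ is a
dissipative extension to $\R^N$. So $(Y,K)$ solves \eqref{gark} for a linear dissipative
problem, and $\rho\le0$. The cone is thus disjoint from the open convex cone
$\{\rho>0,\ S_\f<0,\ S_\s<0\}$. Separation gives $\lambda\ge0$ and positive semidefinite
matrices $\Gamma_\f,\Gamma_\s$, not all zero, such that
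\begin{equation}\label{sep}
\lambda\rho\le\tr(\Gamma_\f S_\f)+\tr(\Gamma_\s S_\s)\qquad\text{for all triples.}
\end{equation}

Now solve \eqref{gark} for small, strictly dissipative matrices. Then $S_\ell\le0$, and the
kernel of $S_\ell$ is the left kernel of $Y_\ell$. These problems form an open set in every
dimension. A functional that annihilates $Y_\ell$ for all of them therefore annihilates all
Taylor coefficients $E_\ell\A E_{\ell_1}\cdots\A E_{\ell_j}\one$, and is zero. Hence a finite sum
of such triples has both $S_\ell$ negative definite, which excludes $\lambda=0$. Take
$\lambda=1$ and let $[\cdot,\cdot]$ be the form with the matrix $\diag(\Gamma_\f,\Gamma_\s)$. For
$N=1$, \eqref{sep} reads
\[
2y\,\bb^TK+(\bb^TK)^2\le2y\,[\one,K]+2\,[\A K,K].
\]
Since $y\in\R$ is arbitrary, this is \eqref{weightform}.
\end{proof}

Fix a weight form, and let $x$ be in its kernel. Then $\bb^Tx=0$, and $x$ is a null vector of
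the semidefinite form $[\A x,x']+[x,\A x']-(\bb^Tx)(\bb^Tx')$. So $\A x$ is in the kernel as
well. The operators $\A$, $E_\f$, $E_\s$ therefore act on the quotient $\mathcal V$ of
$\mathcal R$ by the kernel. This is a Euclidean space, and the $E_\ell$ are orthogonal
projections in it. If $e$ is the class of $\one$, then
\begin{equation}\label{passive}
\A+\A^*\ge ee^*\quad\text{on }\mathcal V,\qquad\norm{E_\f e}=\norm{E_\s e}=1 .
\end{equation}
Let $\mathcal F_j\subset\mathcal V$ be the image of the vectors of $\mathcal R$ that vanish in the
first $j$ blocks, and let $\mathcal V_j=\mathcal F_{j-1}\ominus\mathcal F_j$. The spaces
$\mathcal F_j$ are invariant under $\A$ and $E_\ell$. Thus $\A$ is block lower triangular for the
orthogonal decomposition $\mathcal V=\bigoplus_j\mathcal V_j$, and each $\mathcal V_j$ is
invariant under $E_\ell$. The space $\mathcal V_j$, with the diagonal block of $\A$ and the
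projections $E_\ell$, is a quotient of an invariant subspace of the original block $j$. Write
$e_j$ for the component of $e$ in $\mathcal V_j$.

\begin{lemma}[Balanced blocks]\label{lem:bal}
If a scheme with a weight form is internally consistent or has order at least three, then
$\norm{E_\f e_j}=\norm{E_\s e_j}$ for every block $j$.
\end{lemma}

\begin{proof}
By \eqref{passive}, $[\A x,x]=0$ implies $[e,x]=0$ and $\A^*x=-\A x$. Let $d=E_\f e-E_\s e$.
Internal consistency gives $\A d=0$. If the order is at least three, then
\[
\bb^TE_\ell\A E_{\ell'}\one=\tfrac12,\qquad\bb^TE_\ell\A E_{\ell''}\A E_{\ell'}\one=\tfrac16
\qquad\text{for all types }\ell,\ell',\ell''.
\]
Hence $[\A d,d]=[\A^2d,d]=0$, and again $\norm{\A d}^2=-[\A^2d,d]=0$.

Let $d_j=E_\f e_j-E_\s e_j$, and suppose that $\A d_i=0$ for $i<j$. Then $\A d=0$ shows that
$\A d_j\in\mathcal F_j$. So $[\A d_j,d_j]=0$, and consequently $[e,d_j]=0$ and
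$\A d_j=-\A^*d_j\in\mathcal F_j^\perp$. Thus $\A d_j=0$, and the induction continues. Finally,
$[e,d_j]=\norm{E_\f e_j}^2-\norm{E_\s e_j}^2$.
\end{proof}

The first part of this proof is a positivity argument of the kind that underlies the order
barrier for splitting methods with positive coefficients~\cite{Sheng}.

\subsection{Algebraic stability}

\begin{theorem}[Algebraic stability requires the coupling of all micro-steps]\label{thm:alg}
Let an algebraically stable GARK scheme be internally consistent or have order at least three.
Then in every block the fast weights and the slow weights have the same sum. In particular, every
stage with a nonzero weight belongs to a coupled block.
\end{theorem}

\begin{proof}
For the weight form $\diag(\bb)$, the number $\norm{E_\ell e_j}^2$ is the sum of the weights of
type $\ell$ in block $j$. Apply Lemma~\ref{lem:bal}.
\end{proof}

In the multirate schemes of~\cite{GS} every micro-step has total weight $1/M$, so $\nu\ge M$. If
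$M\ge2$ and the slow stages depend on the first micro-step only, then algebraic stability limits
the order to two. The order attained in~\cite{GS} for additive partitioning is therefore optimal.

\subsection{Linear contractivity}

For linear problems the weight form need not be diagonal, and Theorem~\ref{thm:alg} does not apply.
A bounded amount of coupling is nevertheless insufficient. Let $\varphi$ be the stability function
of the scheme for $f^{\{\s\}}=0$. We ask only that it be first order accurate at the micro-step
scale:
\begin{equation}\label{acc}
|\varphi(i\xi)-e^{i\xi}|\le\kappa\,\xi^2/M\qquad\text{for all }\xi\in\R .
\end{equation}
This holds for $\varphi(z)=r(z/M)^M$ with any consistent A-stable $r$, where $\kappa$ depends only
on $r$.

\begin{theorem}[Contractive one-step schemes require unbounded coupling]\label{thm:lin}
Fix $\kappa>0$. Consider linearly contractive GARK schemes that satisfy \eqref{acc} and are
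internally consistent or have order at least three. The least possible $\nu$ tends to infinity as
$M\to\infty$. If the nonzero eigenvalues of the fast-fast parts of the coupled diagonal blocks of
$\A$ have modulus at least $\gamma>0$, then
\[
\nu\ge\frac{\log\bigl(M/(16\kappa)\bigr)}{2\log(1+2e^{2/\gamma})}.
\]
\end{theorem}

The number of decoupled stages is not restricted, and all coefficients may depend on $M$. The
condition on the eigenvalues says that the compound solves use step sizes of at least $\gamma H$.

\begin{proof}
Use the weight form of Lemma~\ref{lem:form}. Let $T$ be the compression of $\A$ to
$E_\f\mathcal V$, and let $u=E_\f e$. Then
\[
T+T^*\ge uu^*,\qquad\norm u=1,\qquad\varphi(z)=1+z\,u^*(I-zT)^{-1}u .
\]
Choose a complex orthonormal basis of each $E_\f\mathcal V_j$ such that $T$ becomes lower
triangular, with diagonal entries $\gamma_l$. Put $\delta_l=|u_l|^2$ and
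$\theta_l=\sum_{j<l}\delta_j$. Then $\sum_l\delta_l=1$ and $2\re\gamma_l\ge\delta_l$. By
Lemma~\ref{lem:bal}, $u$ vanishes on all blocks that are not coupled. So at most $\nu$ of the
$\delta_l$ are nonzero, and the corresponding $\gamma_l$ are among the eigenvalues named in the
theorem. We prove that
\begin{equation}\label{growth}
\delta_l\le2e^{2/|\gamma_l|}\,(\varepsilon+\theta_l)\quad\text{if }\delta_l>0,
\qquad\text{where }\varepsilon=4\sqrt{\kappa/M}.
\end{equation}

For $\eta>0$ let $\Lambda=(T+\eta I)^{-1}$, $x(t)=e^{-t\Lambda}u$ and $w(t)=u^*\Lambda x(t)$. The
function $w$ is real. From $\Lambda+\Lambda^*\ge\Lambda^*uu^*\Lambda$ we get
$\frac d{dt}\norm x^2\le-w^2$. Hence $\norm w_{L^2(0,\infty)}\le1$ and
\[
\norm{x(1)}^2\le1-\Bigl(\int_0^1w\,dt\Bigr)^2\le2\Bigl(1-\int_0^1w\,dt\Bigr).
\]
The Fourier transform $\int_0^\infty e^{i\xi t}w\,dt$ equals $u^*(I-i\xi(T+\eta I))^{-1}u$. As
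$\eta\to0$ it converges almost everywhere, and hence weakly in $L^2$, to
$(\varphi(i\xi)-1)/(i\xi)$. The indicator function of $[0,1]$ has the transform
$(e^{i\xi}-1)/(i\xi)$. By Parseval's identity, \eqref{acc} and $|\varphi(i\xi)|\le1$,
\[
\lim_{\eta\to0}\Bigl|1-\int_0^1w\,dt\Bigr|
\le\frac1\pi\int_\R\min\Bigl(\frac2{\xi^2},\frac\kappa M\Bigr)d\xi
=\frac{4\sqrt2}\pi\sqrt{\frac\kappa M}<\frac\varepsilon2 .
\]
Fix $\eta$ so small that $\norm{x(1)}^2\le\varepsilon$.

Since $\Lambda$ is lower triangular, $x_l'=-\lambda x_l+\zeta(t)$, where $\lambda=1/(\gamma_l+\eta)$
and $\zeta=-\sum_{j<l}\Lambda_{lj}x_j$. Let $\theta(t)=\sum_{j<l}|x_j(t)|^2$. Applying
$\Lambda+\Lambda^*\ge0$ to the vector $(x_1,\dots,x_{l-1},a,0,\dots,0)$ gives
\[
-\theta'-2\re(\bar a\zeta)+2\,|a|^2\re\lambda\ge0\qquad\text{for all }a\in\mathbb C .
\]
Thus $|\zeta|^2\le-2\theta'\re\lambda$ and $\int_0^1|\zeta|^2dt\le2\theta_l\re\lambda$. It follows
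that
\[
|u_l|=\Bigl|e^\lambda x_l(1)-\int_0^1e^{\lambda t}\zeta\,dt\Bigr|
\le e^{\re\lambda}\bigl(\sqrt\varepsilon+\sqrt{\theta_l}\bigr).
\]
This proves \eqref{growth}, because $\re\lambda\le1/|\gamma_l|$.

If $|\gamma_l|\ge\gamma$, then each nonzero $\delta_l$ increases $\varepsilon+\theta_l$ at most by the
factor $1+2e^{2/\gamma}$. Hence $1\le\varepsilon\,(1+2e^{2/\gamma})^\nu$, which is the stated bound. In
general $|\gamma_l|\ge\delta_l/2$, and \eqref{growth} gives
$\delta_le^{-4/\delta_l}\le2(\varepsilon+\theta_l)$. Suppose that $\nu$ stays bounded along a sequence
with $M\to\infty$. Then the nonzero $\delta_l$ tend to zero one after the other, which contradicts
$\sum_l\delta_l=1$.
\end{proof}

The schemes \eqref{scheme} avoid this barrier because their contractive norm includes the memory. In
Corollary~\ref{cor:lin} the map $y_0\mapsto y_n$ is uniformly bounded, but it need not be a contraction.

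\section{Stability under eigenvalue conditions}\label{sec:gear}

The classical test problem for component partitioning~\cite{Gear,GW} is
\begin{equation}\label{test}
y'=Ly,\qquad L=\begin{bmatrix}L^{\{\f,\f\}}&L^{\{\f,\s\}}\\ L^{\{\s,\f\}}&L^{\{\s,\s\}}\end{bmatrix}.
\end{equation}
The natural analogue of A-stability asks for stability whenever $L$ and its two diagonal blocks have
their eigenvalues in the left half-plane; see~\cite{RLSWS} for scalar blocks. Corollary~\ref{cor:lin}
covers the matrices $L$ that are dissipative for a block diagonal inner product. We now show that no
multirate scheme covers all of them, regardless of its order and of the amount of coupling.

By a \emph{partitioned scheme} we mean a general linear method with fixed coefficients, which may differ
between the fast and the slow components. This includes one-step and multistep schemes. Its amplification
matrix $R(HL)$ for \eqref{test} is a rational function of the entries of $HL$. We assume consistency in the
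following sense. If $L$ has simple eigenvalues $\mu_1,\dots,\mu_d$, then exactly $d$ eigenvalues of $R(HL)$
tend to one as $H\to0$, and they equal $1+H\mu_j+o(H)$. For a scalar problem that is purely fast or purely
slow, denote this eigenvalue by $r^{\{\f\}}(H\mu)$ or $r^{\{\s\}}(H\mu)$. These two \emph{stability functions}
are analytic near zero.

\begin{theorem}[There is no A-stable multirate scheme]\label{thm:gear}
Suppose that a consistent partitioned scheme has spectral radius at most one, wherever it is defined, for all
real $L$ such that $L$, $L^{\{\f,\f\}}$ and $L^{\{\s,\s\}}$ have only real negative eigenvalues. Then
$r^{\{\f\}}=r^{\{\s\}}$.
\end{theorem}

\begin{proof}
Separating real and imaginary parts extends the hypothesis to complex $L$. For $\tau\in\mathbb C$ let
\[
X(\tau)=\begin{bmatrix}1&\tau\\0&1\end{bmatrix}\begin{bmatrix}1&0\\-\tau&1\end{bmatrix}
\begin{bmatrix}1&\tau\\0&1\end{bmatrix},\qquad N(\tau)=X(\tau)\diag(-1,-4)\,X(\tau)^{-1},
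\]
\[
L(\tau)=\begin{bmatrix}N(\tau)&\diag(0,-2)\\ I&-5I-N(\tau)\end{bmatrix}.
\]
Both diagonal blocks have the eigenvalues $-1$ and $-4$. Since $N^2+5N+4I=0$,
\[
\det(\mu I-L(\tau))=\det\bigl((\mu I-N)(\mu I+5I+N)-\diag(0,-2)\bigr)=(\mu^2+5\mu+4)(\mu^2+5\mu+6).
\]
So $L(\tau)$ has the eigenvalues $-1,-2,-3,-4$ for every $\tau$.

Fix a small $H>0$. The coefficients of the characteristic polynomial of $R(HL(\tau))$ are rational in $\tau$.
By hypothesis they are bounded on $\mathbb C$ outside a finite set, so they are constant. Hence $R(HL(0))$ and
$R(HL(1))$ have the same eigenvalues.

We have $N(0)=\diag(-1,-4)$ and $N(1)=\diag(-4,-1)$. In both cases the first fast component and the first slow
component form a separate subsystem, with the matrix
\[
\begin{bmatrix}-1&0\\1&-4\end{bmatrix}\quad(\tau=0),\qquad
\begin{bmatrix}-4&0\\1&-1\end{bmatrix}\quad(\tau=1).
\]
The amplification matrices of these subsystems are block triangular. The unique eigenvalue of the form
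$1-H+o(H)$ is therefore $r^{\{\f\}}(-H)$ for $\tau=0$ and $r^{\{\s\}}(-H)$ for $\tau=1$. The two analytic
functions agree for all small $H>0$, so they coincide.
\end{proof}

For example, a one-step scheme with this property and with $r^{\{\f\}}(z)=r(z/M)^M$ needs at least $M$ slow
stages, because $r^{\{\s\}}$ then has degree at least $M$.

\section{Conclusions and future work}\label{sec:concl}

This work shows that multirate integration can have arbitrary order and be unconditionally stable at the cost of
a compound-fast scheme. One Radau IIA step and $2M+2p$ decoupled micro-steps per macro-step suffice. The schemes
are contractive, in a norm that includes one stored vector, for all dissipative problems. Within the one-step GARK
family, algebraic stability at order three requires the coupling of every micro-step, and linear contractivity at
order three requires an unbounded number of coupled stages. Conditions on eigenvalues alone cannot guarantee the
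stability of any multirate scheme.

Several questions remain. Stability and order $p$ hold for general nonlinear $f$, but the gain in accuracy from the
micro-steps is proved only when the fast variables enter linearly. Theorem~\ref{thm:alg} suggests that nonlinear
micro-steps call for a weaker notion of stability. We do not know whether the logarithmic bound of
Theorem~\ref{thm:lin} is attained. The constants have not been optimized, and the schemes have not been tested
numerically.

\end{document}
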